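\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE\bf Trianalytic tori in generalized Kummer varieties}
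\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kurnosov proved that no torus in a generalized Kummer variety $K_n(T)$ is trianalytic for all K\"ahler classes. We show that four linearly independent classes already exclude tori, and that two do so when their span contains a K\"ahler class of $T$. One class does not: for every $n\ge2$, some $K_n(T)$ has a hyperk\"ahler metric with a trianalytic torus. Such tori exist in any given even dimension once $n$ is large.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be an \emph{irreducible holomorphically symplectic} (IHS) manifold, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\Omega$. By Yau's theorem, each K\"ahler class $\omega$ contains a unique Ricci-flat metric. This metric is hyperk\"ahler \cite{Bea}. It is K\"ahler for a whole sphere of \emph{induced} complex structures $aI+bJ+cK$, where $I,J,K$ satisfy the quaternionic relations and $a^2+b^2+c^2=1$.

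\begin{definition}
An irreducible subvariety $Z\subset M$ is \emph{trianalytic for $\omega$} if it is complex analytic for all these complex structures. It is \emph{absolutely trianalytic} if it is trianalytic for every K\"ahler class. A \emph{trianalytic torus} is a trianalytic subvariety whose normalization is a complex torus of positive dimension.
\end{definition}

\begin{definition}
Let $T$ be a two-dimensional complex torus and $n\ge2$. The \emph{generalized Kummer variety} $K_n(T)$ is the fibre over $0$ of the summation map from the Hilbert scheme $T^{[n+1]}$ to $T$. It is an IHS manifold of dimension $2n$ with $h^{1,1}=5$. Its K\"ahler deformations are said to be \emph{of Kummer type}.
\end{definition}

The absolutely trianalytic subvarieties are those which survive in a very general deformation. Verbitsky \cite{V3} showed that Hilbert schemes of $K3$ surfaces have only the trivial ones. Generalized Kummer varieties have others, coming from fixed loci of automorphisms; see \cite{KV} and, for recent applications, \cite{FF}. For generic $T$, Kaledin and Verbitsky \cite{KV} described the trianalytic subvarieties of $K_n(T)$ birationally as quotients of tori by Weyl groups. Ginzburg and Kaledin \cite{GK} restricted the groups which can occur. Soldatenkov and Verbitsky \cite{SV} excluded absolutely trianalytic tori in O'Grady's manifolds, and Kurnosov \cite{Ku} excluded them in $K_n(T)$.

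These obstructions assume either a generic torus $T$ or trianalyticity for all K\"ahler classes. The natural strengthening of Kurnosov's theorem would say that no hyperk\"ahler metric of Kummer type admits a trianalytic torus. For comparison, one such torus is known in $K3^{[2]}$ type: Namikawa \cite{N} found an abelian surface fixed by a symplectic automorphism of order three.

We weaken the hypothesis of Kurnosov's theorem, and we show that it cannot be dropped for any $n$. Section \ref{sec2} concerns periods and K\"ahler cones. In Section \ref{sec3} we deform a subvariety which is trianalytic for several classes. In Section \ref{sec4} we prove the following.

\begin{theorem}\label{A}
Let $M$ be of Kummer type, and let $Z\subset M$ be trianalytic for $m$ linearly independent K\"ahler classes. Assume that either
\begin{itemize}
\item[(a)] $m\ge4$, or
\item[(b)] $m\ge2$, $M=K_n(T)$ for an arbitrary $T$, and the span of these classes contains the pullback of a K\"ahler class of $T$.
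\end{itemize}
Then the normalization of $Z$ has finite fundamental group. In particular, $Z$ is not a torus.
\end{theorem}

Section \ref{sec5} is devoted to the opposite result.

\begin{theorem}\label{B}
For every $n\ge2$ there are an abelian surface $T$ and an ample class on $K_n(T)$ for which $K_n(T)$ contains a trianalytic torus of dimension $2$. For every $k\ge1$ and every $n\ge9^{k+1}$, the same holds with a torus of dimension $2k$.
\end{theorem}

Thus the bound $m\ge 2$ in (b) is sharp, in the following sense. Every K\"ahler class of $K_n(T)$ has the form $h-\epsilon\delta$, where $h$ is K\"ahler on $T$ and $2\delta$ is the exceptional divisor. For fixed $h$, a given torus is trianalytic for at most one value of $\epsilon$, and one value does occur.

The tori of Theorem \ref{B} are families of stable bundles, obtained by a twisted convolution. This operation is a variant of the Fourier--Mukai--Nahm transform \cite{Mu,BvB}; convolutions twisted by a biextension appear in \cite{P}. Our use of the Cayley transform imitates the calculus of Gaussian kernels in \cite{Ho}.

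\section{Preliminaries}\label{sec2}

Put $N=n+1$, and let $U$ be the hyperbolic plane. For the Beauville--Bogomolov form,
\[
H^2(K_n(T),\Z)=H^2(T,\Z)\oplus\Z\delta,\qquad H^2(T,\Z)\cong U^3,\qquad \delta^2=-2N .
\]
If $h$ is a K\"ahler class on $T$, then $h-\epsilon\delta$ is K\"ahler for small $\epsilon>0$.

Let $\Gamma=U^3\oplus U$, let $e_0,f_0$ be the standard basis of the last summand, and put $\bv=f_0+Ne_0$. Sending $\delta$ to $2Ne_0-\bv$ identifies $H^2(K_n(T),\Z)$ with $\bv^\perp\subset\Gamma$. For any $M$ of Kummer type we fix such an identification by parallel transport.

The \emph{period plane} $P$ of $M$ is the span of $\re\Omega$ and $\im\Omega$. A vector of $\Gamma$ has \emph{type $(1,1)$} if it is orthogonal to $P$. A hyperk\"ahler metric with K\"ahler class $\omega$ determines the positive $3$-space $W=P\oplus\R\omega$. The period planes of its induced complex structures are exactly the planes in $W$.

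\begin{definition}
A vector $s\in\Gamma$ is a \emph{wall} if $s$ and $s'=\bv-s$ satisfy $s^2\ge0$, $s'^2\ge0$ and $(s,s')>0$. In that case $(s,\bv)>0$ and $(s',\bv)>0$.
\end{definition}

\begin{theorem}[\cite{Y2,Mo}; see also \cite{KLM}]\label{cone}
Let $M$ be of Kummer type. Remove from its positive cone the hyperplanes $s^\perp$, where $s$ runs through the walls of type $(1,1)$. Then the K\"ahler cone is a connected component of what remains.
\end{theorem}

\begin{theorem}[\cite{V5,M1,M2}]\label{torelli}
A parallel transport operator between IHS manifolds is induced by an isomorphism if it is a Hodge isometry and sends some K\"ahler class to a K\"ahler class.

In Kummer type, an isometry $g$ of $H^2(M,\Z)$ is a parallel transport operator if it preserves the orientation of positive $3$-spaces and acts on the discriminant group as multiplication by $\det g$.
\end{theorem}

We deduce a criterion for recognizing $K_n(T)$; compare \cite{KLM}.

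\begin{lemma}\label{recognize}
Let $M$ be of Kummer type, with K\"ahler class $\omega$. Let $e\in\Gamma$ have type $(1,1)$, with $e^2=0$ and $(e,\bv)=1$. Put $\delta_e=2Ne-\bv$ and $h=\omega+(\omega,e)\delta_e$. Suppose that $(s,\omega)(s,h)\ge0$ for every wall $s$ of type $(1,1)$. Then $M\cong K_n(T)$ for a torus $T$ with $H^2(T,\Z)$ Hodge isometric to $\langle\bv,e\rangle^\perp$.
\end{lemma}

\begin{proof}
The vectors $\delta_e$ and $\delta$ are primitive, of square $-2N$ and divisibility $2N$. Moreover $(\delta_e-\delta)/2N=e-e_0\in\bv^\perp$. By Eichler's criterion \cite[Proposition 3.3]{GHS} and Theorem \ref{torelli}, we may change the identification so that $e=e_0$. Then $P\subset U^3\otimes\R$. Every oriented positive plane in this space is the period of a torus in the connected family of linear complex structures on the oriented torus $\R^4/\Z^4$. Hence we get a parallel transport Hodge isometry from $M$ to some $K_n(T)$.

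Write $\omega=h-\epsilon\delta$, where $\epsilon=(\omega,e)$ and $h\perp\delta$. Since $e$ is a wall, $\epsilon\ne0$. The reflection in $\delta$ is a parallel transport Hodge isometry which fixes $h$ and permutes the hyperplanes $s^\perp$. So we may assume $\epsilon>0$.

The class $h$ lies in the positive cone, so it is K\"ahler on $T$. Thus $h-\epsilon'\delta$ is K\"ahler on $K_n(T)$ for small $\epsilon'>0$. By assumption, no hyperplane $s^\perp$ meets the segment $(h,\omega]$. Therefore $\omega$ is K\"ahler on $K_n(T)$, and Theorem \ref{torelli} applies.
\end{proof}

\begin{proposition}\label{rational}
Let $M$ be of Kummer type, with a hyperk\"ahler metric whose $3$-space $W$ is defined over $\Q$. Then for some induced complex structure, $M\cong K_n(T)$ with $T$ an abelian surface, and the K\"ahler class is a multiple of an ample class.
\end{proposition}

\begin{proof}
The lattice $L=W^\perp\cap\Gamma$ has signature $(1,4)$. By Theorem \ref{cone} it contains no wall. Choose a primitive $w\in W\cap U^3$ and an isotropic $w'\in U^3$ with $(w,w')=1$. Then $e=e_0+w'$ is isotropic and $(e,\bv)=(e,w)=1$.

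Let $\omega\ne0$ be the orthogonal projection of $e$ to $W$. After scaling the metric, $\omega$ is the K\"ahler class of an induced complex structure, with period plane $W\cap e^\perp$. Since $(e,w)=1$, the vectors of type $(1,1)$ form the lattice $L\oplus\Z e$. The class $h$ of Lemma \ref{recognize} is $\omega+\omega^2\delta_e$.

Suppose that a wall violates the hypothesis of that lemma. After exchanging $s$ and $s'$, we have $(s,\omega)<0<(s,h)$. Write
\[
s=x-ke,\qquad s'=x'+ke,\qquad x,x'\in L,\qquad x+x'=\bv,
\]
and put $r=(x,e)$. The two inequalities say that $k>0$ and $(x,\bv)<2Nr$. As $(x,\bv)=(s,\bv)+k>0$, we get $r\ge1$. Hence
\[
x^2=s^2+2kr>0,\qquad x'^2=s'^2+2k(r-1)\ge0 .
\]
If $(x',\bv)>0$, then $(x,x')>0$ and $x$ is a wall in $L$, which is impossible. So $d=-(x',\bv)\ge0$. Now $(s',\bv)>0$ gives $k>d$, and $(x,\bv)<2Nr$ gives $r-1>d/2N$. Therefore $x'^2>d^2/N$. This contradicts the inequality $x'^2\le(x',\bv)^2/\bv^2=d^2/2N$, valid in signature $(1,4)$.

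So Lemma \ref{recognize} applies. The classes $\omega$ and $h$ are rational and have positive square, which gives the remaining claims.
\end{proof}

\section{Subvarieties in hyperk\"ahler manifolds}\label{sec3}

\subsection{Trianalytic subvarieties}

The unit quaternions $SU(2)$ act on the cohomology of a compact hyperk\"ahler manifold. An induced complex structure is called \emph{generic} if all its integral $(p,p)$-classes are $SU(2)$-invariant.

\begin{theorem}[\cite{V1,V2,V6}]\label{verb}
Let $X$ be a compact hyperk\"ahler manifold, not necessarily irreducible.
\begin{itemize}
\item[(i)] All but countably many induced complex structures are generic.
\item[(ii)] A complex subvariety is trianalytic if and only if its class is $SU(2)$-invariant.
\item[(iii)] The normalization of a trianalytic subvariety is a smooth hyperk\"ahler manifold, the same for all induced complex structures. It maps to $X$ by a totally geodesic immersion.
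\end{itemize}
\end{theorem}

\begin{theorem}[\cite{V4,LL}]\label{llv}
For an IHS manifold $M$, the Lie algebra $\mathfrak{so}(H^2(M,\Q))$ acts on $H^*(M,\Q)$, and this action is invariant under deformation. For any hyperk\"ahler metric, the action of $\mathfrak{su}(2)$ is that of the subalgebra $\mathfrak{so}(W)$.
\end{theorem}

\subsection{Subvarieties trianalytic for several classes}

Absolutely trianalytic subvarieties can be carried along chains of twistor families \cite{SV}. We need a version of this inside a subspace of $H^2$.

Let $M$ be of Kummer type, and let $Z\subset M$ be trianalytic for linearly independent K\"ahler classes $\omega_1,\dots,\omega_m$, where $m\ge2$. Let $V\subset H^2(M,\R)$ be the smallest subspace defined over $\Q$ which contains $P$ and all the $\omega_i$. Put
\begin{equation}\label{defL}
L=V^\perp\cap\Gamma .
\end{equation}
This lattice contains $\bv$, has rank $\rho\le6-m$, and has signature $(1,\rho-1)$. By Theorem \ref{cone} it contains no wall.

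\begin{lemma}\label{soV}
The class $[Z]$ is annihilated by $\mathfrak{so}(V)$.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subset\mathfrak{so}(H^2(M,\R))=\Lambda^2H^2(M,\R)$ be the annihilator of $[Z]$. It is defined over $\Q$. It contains the algebras $\mathfrak{so}(P\oplus\R\omega_i)$, and these generate $\mathfrak{so}(V_0)$, where $V_0=P\oplus\langle\omega_1,\dots,\omega_m\rangle$.

Choose a maximal subspace $V_1\supset V_0$ with $\Lambda^2V_1\subset\mathfrak g$. It contains a positive $3$-space, so it is nondegenerate. Decomposing $\mathfrak g$ as an $\mathfrak{so}(V_1)$-module gives
\[
\mathfrak g=\Lambda^2V_1\oplus(V_1\otimes V_2)\oplus\mathfrak k,\qquad V_2\subset V_1^\perp,\qquad \mathfrak k\subset\Lambda^2V_1^\perp .
\]
By maximality, $V_2=0$. So $V_1\otimes\C$ is a simple $\mathfrak g$-submodule of dimension at least $4$ in a space of dimension $7$. There is only one such submodule, so it is invariant under $\mathrm{Aut}(\C)$. Hence $V_1$ is defined over $\Q$ and contains $V$.
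\end{proof}

\begin{proposition}\label{transport}
For every positive plane $P'\subset V$ there is a deformation $M'$ of $M$, with period plane $P'$, in which $Z$ is trianalytic for some K\"ahler class. The smooth manifold underlying the normalization of $Z$ does not change.
\end{proposition}

\begin{proof}
The positive $3$-spaces in $V$ form a connected manifold. Take a path from $P\oplus\R\omega_1$ to a positive $3$-space containing $P'$, and lift it to a path of bases. By moving one basis vector at a time in small steps, we find $u_1,\dots,u_l\in V$, with $l\ge5$, such that any three consecutive vectors span a positive $3$-space and
\[
\langle u_1,u_2\rangle=P,\qquad u_3=\omega_1,\qquad\langle u_{l-1},u_l\rangle=P'.
\]
Perturb $u_3,\dots,u_{l-2}$ slightly, so that none of them lies in a proper rational subspace of $V$.

Let $i\le l-2$, and suppose that $Z$ is analytic for a complex structure with period plane $P_i=\langle u_i,u_{i+1}\rangle$. The component of $u_{i+2}$ orthogonal to $P_i$ is a K\"ahler class up to sign. For $i=1$ this holds because it is close to $\omega_1$. For $i>1$ the lattice of vectors of type $(1,1)$ is $L$, which contains no wall, so the K\"ahler cone is the positive cone.

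By Lemma \ref{soV} and Theorem \ref{verb}, $Z$ is trianalytic for this class. It is therefore analytic for an induced complex structure with period plane $P_{i+1}$, and has the same normalization there. We conclude by induction.
\end{proof}

\section{Tori in the generalized Kummer varieties}\label{sec4}

\subsection{Symplectic tori in $K_n(T)$}

As in \cite{KV,Ku}, we lift a subvariety to $T^N$. The next statement involves no metric and no genericity assumption.

\begin{proposition}\label{symplectic}
Let $Z$ be a complex torus of positive dimension. Let $f:Z\to K_n(T)$ be a holomorphic map such that $f^*\Omega$ is nondegenerate. Then both $Z$ and $T$ are projective.
\end{proposition}

\begin{proof}
Let $Y\subset Z\times T$ be the pullback of the universal subscheme. It is finite and flat over $Z$, hence Cohen--Macaulay. Let $X$ be the normalization of an irreducible component of $Z\times_{T^{(N)}}T^N$ which dominates $Z$; here $T^{(N)}$ is the symmetric power. We have a finite map $\pi:X\to Z$ and maps $x_1,\dots,x_N:X\to T$ with sum zero. The irreducible components of $Y$ are the images $Y_i$ of the maps $(\pi,x_i)$.

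For a suitable symplectic form $\Omega_T$ on $T$,
\begin{equation}\label{form}
\pi^*f^*\Omega=\sum_ix_i^*\Omega_T=\frac1N\sum_{i<j}(x_i-x_j)^*\Omega_T .
\end{equation}
Indeed, the class of $\Omega$ comes from $T^{(N)}$. So the first equality holds in the cohomology of a K\"ahler resolution of $X$, and hence holds for holomorphic forms. The second equality follows from $\sum x_i=0$.

Suppose that $Z$ is not projective. Every divisor on $Z$ comes from its algebraic reduction, which is a quotient torus \cite[Chapter 2]{BL}. So some constant vector field $\xi\ne0$ preserves all divisors of $Z$. By purity of the branch locus, $\pi$ is \'etale outside a divisor. The flow of $\xi$ lifts to the \'etale part, and it extends to $X$ because $X$ is normal and $\pi$ is finite. The derivative of $x_i$ along this flow is a holomorphic map $X\to\C^2$, hence a constant $c_i$. Thus $Y_i$ is invariant under the flow of $(\xi,c_i)$.

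Assume that $Y_i\cap Y_j$ contains an irreducible subvariety $E$ of dimension $\dim Z-1$. The image of $E$ in $Z$ is a divisor, so it is invariant under $\xi$. The variety $E$ is a component of the preimage of this divisor, both in $Y_i$ and in $Y_j$. Hence $E$ is invariant under $(\xi,c_i)$ and $(\xi,c_j)$, and so under $(0,c_i-c_j)$. Since $E$ is finite over $Z$, we get $c_i=c_j$.

A connected Cohen--Macaulay space is connected in codimension one \cite{Ha}. So $c_i=c_j$ whenever $Y_i$ and $Y_j$ lie in the same connected component of $Y$. If they lie in different components, then $x_i-x_j$ omits the value $0$. It is then not surjective, and $(x_i-x_j)^*\Omega_T=0$. In both cases the contraction of $(x_i-x_j)^*\Omega_T$ with $\xi$ vanishes. By \eqref{form}, $\xi$ lies in the kernel of $f^*\Omega$, a contradiction.

Thus $Z$ is projective, and so is $X$. By \eqref{form}, some map $x_i-x_j:X\to T$ is surjective. Hence $T$ is projective.
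\end{proof}

\subsection{Non-existence of tori trianalytic for several classes}

\begin{definition}
The lattice $L$ of \eqref{defL} is \emph{split} if $L=\Z\bv\oplus L'$ with $L'$ negative definite. The sum need not be orthogonal, and $L'=0$ is allowed.
\end{definition}

\begin{lemma}\label{finde}
If $L$ is split, there is $e\in\Gamma$ with $e^2=0$ and $(e,\bv)=1$ whose orthogonal projection to $V$ has negative square.
\end{lemma}

\begin{proof}
Define $\phi\in L^*$ by $\phi(\bv)=1$ and $\phi(L')=0$. As a vector of $L\otimes\Q$, it has $\phi^2>0$. Since $L$ is primitive and $\Gamma$ is unimodular, the vectors of $\Gamma$ which induce $\phi$ on $L$ are the $\phi+u$, where $u$ runs through a rational coset of $V\cap\Gamma$. It suffices to find such a $u$ with $u^2=-\phi^2$.

The space $V$ is indefinite, of dimension at least $4$. So a coset represents a nonzero number as soon as it does so over every $\Z_p$, by strong approximation \cite[Chapter 9, Theorem 1.5]{C}.

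Choose an integral bilinear form $b$ on $L$ with $b(x,x)=x^2/2$. Give $L\oplus L^*$ the quadratic form $(x,\lambda)^2=2\lambda(x)$. The map $x\mapsto(x,b(x,\cdot))$ embeds $L$ primitively in $L\oplus L^*\cong U^\rho\subset U^4$. For this embedding, the isotropic vector $(0,\phi)$ induces $\phi$ on $L$. Over $\Z_p$, any two primitive embeddings into an even unimodular lattice differ by an isometry of that lattice \cite{Kn}. This gives the local solutions.
\end{proof}

\begin{theorem}\label{split}
Let $M$ be of Kummer type, and let $Z\subset M$ be trianalytic for $m\ge2$ linearly independent K\"ahler classes. If $L$ is split, then the normalization of $Z$ has finite fundamental group.
\end{theorem}

\begin{proof}
Take $e$ as in Lemma \ref{finde}. The rational space $V\cap e^\perp$ contains a positive $3$-space. Choose a positive plane $P'\subset V\cap e^\perp$ which lies in no smaller rational subspace. Let $M'$ be given by Proposition \ref{transport}. Its vectors of type $(1,1)$ form the saturation $L_1$ of $L+\Z e$, which has signature $(1,\rho)$.

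Let $s\in L_1$ be a wall. The vectors $s,s',e$ lie in the closure of the same positive cone of $L_1\otimes\R$. So $(s,e)$ and $(s',e)$ are nonnegative integers, and their sum is $1$. Hence one of $s,s'$ is orthogonal to $e$, and is therefore a multiple of $e$. In the notation of Lemma \ref{recognize}, this gives $(s,h)=0$.

It follows that $M'\cong K_n(T')$. The N\'eron--Severi lattice of $T'$ is $L_1\cap\langle\bv,e\rangle^\perp$. It is negative definite, so $T'$ is not projective.

Suppose that the normalization of $Z$ has infinite fundamental group. By the decomposition theorem \cite{Bea}, it has a finite cover which is the product of a torus of positive dimension and a simply connected manifold. The symplectic form is nondegenerate on the torus factor. This contradicts Proposition \ref{symplectic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We check that $L$ is split.

(a) Here $\rho\le2$, and the case $\rho=1$ is trivial. If $\rho=2$, choose a basis $\bv,x$ of $L$ with $0\le(x,\bv)\le N$. Suppose that $x^2\ge0$. Then $(x,\bv)>0$ and $(\bv-x)^2\ge0$. Also
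\[
(x,\bv-x)\ge(x,\bv)-(x,\bv)^2/2N>0 .
\]
So $x$ is a wall in $L$, which is impossible. Hence $x^2<0$, and we take $L'=\Z x$.

(b) Put $L'=L\cap e_0^\perp$, so that $L=\Z\bv\oplus L'$. Let $h\in V$ be the given K\"ahler class of $T$. Both $L'$ and the isotropic vector $e_0$ lie in $(P\oplus\R h)^\perp$, which has signature $(1,4)$. Since $e_0$ is a wall, it does not lie in $L$. Hence $L'$ is negative definite.
\end{proof}

\section{Construction of trianalytic tori}\label{sec5}

We first find flat tori with compact moduli spaces of stable bundles. Then we convolve translates of several such bundles, and show that this gives a large torus in the moduli space.

\subsection{Stable bundles on quaternionic tori}

We view $\HH^l$ as a space of row vectors. Its induced complex structures are the left multiplications by imaginary unit quaternions. ``Invariant'' will mean $SU(2)$-invariant. The invariant constant $2$-forms are
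\[
[H](x,x')=\re(xH\bar x'^{\,t}),\qquad \bar H^t=-H .
\]
For $l=1$ and $\xi\in\im\HH$, these are the anti-self-dual forms, and $[\xi]^2=-2|\xi|^2\mathrm{vol}$. Let $D\subset\HH$ be the algebra of rational quaternions. All lattices in $\HH$ below lie in $D$.

Fix $\beta=1+B$, where $B\in\im\HH$ has three odd integer coordinates. Let $A=\HH/\Lambda$, and define $a$ by $\Vol(A)=1/2a$. For an invariant class $v=r+[\xi]-c\cdot\mathrm{pt}\in H^{\mathrm{ev}}(A,\R)$, put
\[
t(v)=c+\frac{r|\beta|^2-2\langle\xi,B\rangle}{2a}\in\R,\qquad
y(v)=t(v)-\frac{r\beta-\xi}{a}\in\HH .
\]
The pair $(t,y)$ is a linear coordinate system on the space of such classes. The Mukai square $v^2=2rc-|\xi|^2/a$ and the rank satisfy
\begin{equation}\label{square}
v^2=2rt-\frac{|r\beta-\xi|^2}{a}=a(t^2-|y|^2),\qquad r=a(t-\re y).
\end{equation}
For $v=e^{[\xi]}$ with $\xi=B+\eta$, we get
\begin{equation}\label{exp}
t=\frac{|\beta-\xi|^2}{2a}=\Vol(A)\,|\eta+1|^2,\qquad y=t\,(\eta-1)(\eta+1)^{-1}.
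\end{equation}

\begin{definition}
The torus $A$ is \emph{admissible} if $t$ takes integer values on integral invariant classes. On an admissible torus, an integral invariant class $v$ is \emph{minimal} if $t(v)=1$ and $|y(v)|<1$.
\end{definition}

The integral invariant classes are generated by $\mathrm{pt}$ and the $e^{[\xi]}$ with $[\xi]$ integral. So $A$ is admissible exactly when $|\beta-\xi|^2\in2a\Z$ for all integral $[\xi]$. By \eqref{square}, a minimal class has $r>0$ and $v^2>0$. It is primitive because $t(v)=1$.

\begin{lemma}\label{stable}
Let $v$ be minimal. For any induced complex structure on $A$, every slope-semistable torsion-free sheaf $F$ with $\ch F=v$ is locally free and slope-stable.
\end{lemma}

\begin{proof}
Let $F_j$ be the double duals of the slope-stable Jordan--H\"older factors of $F$. They have degree zero, so $c_1(F_j)$ is anti-self-dual and $v_j=\ch F_j$ is invariant. Bogomolov's inequality says that $v_j^2\ge0$. By \eqref{square} we get $t(v_j)>0$, and hence $t(v_j)\ge1$.

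We have $v=\sum v_j-\ell\cdot\mathrm{pt}$, where $\ell$ is the total colength of the factors in their double duals. Thus $1=\sum t(v_j)+\ell$. So there is only one factor, and $\ell=0$.
\end{proof}

Let $\MM(v)$ be the moduli space of irreducible anti-self-dual unitary connections with Chern character $v$. It is a hyperk\"ahler manifold \cite{I,V7}. In each induced complex structure, it is the moduli space of slope-stable bundles for the corresponding complex structure on $A$ \cite{UY}.

\begin{proposition}\label{moduli}
If $v$ is minimal, then $\MM(v)$ is nonempty, compact and connected, and its Albanese torus has dimension $4$. If $v^2=2N\ge6$, the Albanese fibres are hyperk\"ahler submanifolds of Kummer type and dimension $2N-2$. Their $3$-space $W$ is defined over $\Q$.
\end{proposition}

\begin{proof}
For the complex structure given by a basic quaternion $\mathbf i$ or $\mathbf j$, the K\"ahler class of $A$ is rational. So $A$ is a polarized abelian surface. By Lemma \ref{stable}, there are no strictly slope-semistable sheaves of class $v$, and $\MM(v)$ is the Gieseker moduli space.

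We can therefore apply \cite[Theorems 0.1 and 0.2]{Y1}. They state that $\MM(v)$ is deformation equivalent to $\widehat A\times A^{[v^2/2]}$, with Albanese variety $A\times\widehat A$. For $v^2\ge6$, they also state that the Albanese fibre is of Kummer type, with $H^2$ Hodge isometric to $v^\perp\subset H^{\mathrm{ev}}(A,\Z)$.

The Albanese map is obtained by integrating parallel $1$-forms, so its fibres are hyperk\"ahler submanifolds. For both $\mathbf i$ and $\mathbf j$ the period plane of $A$ is rational, and hence so is that of the fibre. These two planes span $W$.
\end{proof}

\subsection{Twisted convolution}

Call the ordered pair of tori $A_i=\HH/\Lambda_i$, $i=1,2$, \emph{composable} if $\re(x_1\beta\bar x_2)$ is an integer on $\Lambda_1\times\Lambda_2$. Then
\[
\theta=\left[\begin{pmatrix}0&\beta\\-\bar\beta&0\end{pmatrix}\right]
\]
is an integral invariant class on $A_1\times A_2$. Put $A=A_1*A_2=\HH/(\Lambda_1+\Lambda_2)$, and let $p:A_1\times A_2\to A$ be the addition map. Its fibres are translates of $C=\HH/(\Lambda_1\cap\Lambda_2)$, embedded by $x\mapsto(x,-x)$. We have $\Vol(C)\Vol(A)=\Vol(A_1)\Vol(A_2)$.

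Let $S$ be a parameter torus with coordinate $z\in\HH^l$. For $g_i\in H^{\mathrm{ev}}(S\times A_i,\R)$, define
\[
g_1*g_2=-(1\times p)_*(g_1g_2e^\theta)\in H^{\mathrm{ev}}(S\times A,\R).
\]
A \emph{Gaussian} on $S\times A$ is a class
\[
g=\lambda\exp\left[\begin{pmatrix}H&\alpha\\-\bar\alpha^t&B+\eta\end{pmatrix}\right],
\]
where $\lambda>0$, $H$ is skew-Hermitian, $\alpha$ is a column, and $\eta\in\im\HH$. Its \emph{parameters} are
\[
t=\lambda\Vol(A)|\eta+1|^2,\qquad u=(\eta-1)(\eta+1)^{-1},\qquad w=\alpha(\eta+1)^{-1}.
\]
Here $u$ can be any unit quaternion other than $1$. If $S$ is a point, then $g$ has coordinates $(t,y)=(t,tu)$ by \eqref{exp}.

\begin{lemma}\label{gauss}
If $g_1,g_2$ are Gaussians with $u_1u_2\ne1$, then $g_1*g_2$ is a Gaussian with
\[
t=t_1t_2,\qquad u=u_1u_2,\qquad w=w_1u_2+w_2 .
\]
Consequently, if $v_1,v_2$ are invariant classes on $A_1,A_2$, then $v_1*v_2$ is invariant, with $t(v_1*v_2)=t(v_1)t(v_2)$ and $y(v_1*v_2)=y(v_1)y(v_2)$.
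\end{lemma}

\begin{proof}
The hypothesis means that $s=\eta_1+\eta_2\ne0$. After the factor $p^*e^{[B]}$ is taken out, the block of the exponent in the variables $(x_1,x_2)$ is
$\left(\begin{smallmatrix}\eta_1&1\\-1&\eta_2\end{smallmatrix}\right)$.
Substitute $x_1=x+x'$ and $x_2=-x'$. This block becomes
\[
\begin{pmatrix}\eta_1&\eta_1-1\\ \eta_1+1&s\end{pmatrix},
\]
and the columns coupling $z$ to $x$ and $x'$ become $\alpha_1$ and $\alpha_1-\alpha_2$.

Complete the square in $x'$ and use $\int_Ce^{[s]}=-|s|^2\Vol(C)$. We obtain a Gaussian with $\lambda=\lambda_1\lambda_2|s|^2\Vol(C)$ and
\[
\eta=\eta_1-(\eta_1-1)s^{-1}(\eta_1+1),\qquad
\alpha=\alpha_1-(\alpha_1-\alpha_2)s^{-1}(\eta_1+1).
\]
Hence $\eta+1=(\eta_2+1)s^{-1}(\eta_1+1)$, which gives $t=t_1t_2$.

Put $\kappa=(\eta+1)^{-1}$ and $\kappa_i=(\eta_i+1)^{-1}$. Then $u=1-2\kappa$, and
\[
\kappa=\kappa_1s\kappa_2=\kappa_1+\kappa_2-2\kappa_1\kappa_2 .
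\]
So $u=u_1u_2$ and $w=\alpha_1\kappa-(\alpha_1-\alpha_2)\kappa_2=w_1u_2+w_2$. The last assertion follows by bilinearity and continuity, since Gaussians span the invariant classes.
\end{proof}

Now fix an induced complex structure $I$ which is generic for all the tori involved. Choose a holomorphic line bundle $\PP$ with $c_1(\PP)=\theta$.

\begin{lemma}\label{bundles}
Suppose that $A_1,A_2$ and $A$ are admissible. Let $v_1,v_2$ be minimal classes with $y(v_2)\ne\overline{y(v_1)}$, and let $\FF_i$ on $S\times A_i$ be families of stable bundles of class $v_i$. Then $v_1*v_2$ is minimal, and
\[
\FF_1*\FF_2=R^1(1\times p)_*(\FF_1\otimes\FF_2\otimes\PP)
\]
is a family of stable bundles of this class. Its Chern character is $\ch\FF_1*\ch\FF_2$.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be members of the two families, and identify a fibre of $p$ with $C$. The maps $C\to A_i$ are Galois covers whose deck transformations are translations. The pullback of a stable bundle is polystable, and the deck group permutes the isomorphism classes of its stable summands transitively. So the Chern character of each summand is proportional to that of the whole bundle.

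Suppose that $H^0$ or $H^2$ of $F_1\otimes F_2\otimes\PP$ on $C$ is nonzero. Then there is a nonzero map, in one direction or the other, between $F_1^\vee|_C$ and $(F_2\otimes\PP)|_C$. These bundles are polystable of degree zero, so they have a common summand. Their Chern characters are therefore proportional. As $\theta|_C=-2[B]$, the constant form $v_2$ is proportional to $v_1^\vee e^{2[B]}$.

The linear map $v\mapsto v^\vee e^{2[B]}$ sends $e^{[B+\eta]}$ to $e^{[B-\eta]}$. By \eqref{exp}, it replaces $y/t$ by its conjugate. Thus $y(v_2)=\overline{y(v_1)}$, which was excluded.

By base change, $\FF_1*\FF_2$ is locally free, and Riemann--Roch gives its Chern character. The class $v_1*v_2$ is integral, and it is minimal by Lemma \ref{gauss}. Since $I$ is generic, every sheaf on $A$ has degree zero. So every bundle is semistable, and Lemma \ref{stable} gives stability.
\end{proof}

Iterated convolutions are taken from left to right.

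\begin{proposition}\label{tori}
Let $m\ge2$, and let $A_1,\dots,A_m$ be admissible tori with minimal classes $v_i$. Put $y_i=y(v_i)$. Assume that for each $j<m$:
\begin{itemize}
\item the pair $(A_1*\dots*A_j,\,A_{j+1})$ is composable;
\item the torus $A_1*\dots*A_{j+1}$ is admissible;
\item $y_{j+1}\ne\overline{y_1\cdots y_j}$.
\end{itemize}
Then $v=v_1*\dots*v_m$ is minimal, with $y(v)=y_1\cdots y_m$. If $v^2\ge6$, an Albanese fibre of $\MM(v)$ contains trianalytic tori of dimension $2k$ for all $1\le k\le\max(1,m-2)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{gauss} and \ref{bundles}. Put $A=A_1*\dots*A_m$. Let $\widehat A_i=\HH/\Lambda_i^*$ be the dual torus, and let $S=\prod(A_i\times\widehat A_i)$, of dimension $4m$. We take $I$ to be generic for $S\times\MM(v)$ as well.

Choose stable bundles $F_i$ of class $v_i$. Let $\FF_i$ on $S\times A_i$ be the family of translates of $F_i$ by $x_i\in A_i$, tensored with the flat line bundles $\hat x_i\in\widehat A_i$. The bundle $\FF=\FF_1*\dots*\FF_m$ defines a holomorphic map $\psi:S\to\MM(v)$.

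By Theorem \ref{verb}, the graph of $\psi$ is trianalytic and totally geodesic. So $d\psi$ is $\HH$-linear and parallel. In particular, the components of the fibres of $\psi$ are the translates of a subtorus $S_0$.

\medskip
\emph{Step 1: $\dim S_0\le2m-2$.} For a class $g$ on $S\times A$, let $\mu(g)$ be the component in $H^2(S)$ of $-\int_Ag\wedge\omega_I$. On $S_0\times A$, the bundle $\FF$ is the external product of a line bundle and a stable bundle of degree zero. Hence
\begin{equation}\label{vanish}
\mu(\ch\FF)|_{S_0}=0 .
\end{equation}

Let $g$ be a Gaussian. The mixed term in its exponent is $\sum_{b=1}^4d(z\alpha)_b\wedge dx_b$, in orthonormal real coordinates on $\HH$. Since $[B+\eta]\wedge\omega_I=0$, only the square of this term contributes to $\mu(g)$. We find that $\mu(g)$ is $\lambda\Vol(A)$ times the pullback of $\omega_I$ under $z\mapsto z\alpha$. In other words, $\mu(g)$ is the $(1,1)$-form of the Hermitian form $t\,|zw|^2$.

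Since $|y_i|<1$, we can write $y_i$ as a convex combination, with positive weights, of a finite set $U_i$ of unit quaternions. Each $U_i$ has at least two elements. We may take these sets in general position, so that $u_j\ne1$ and $u_1\cdots u_j\ne1$ for all choices of $u_i\in U_i$. Then $v_i$ is the corresponding convex combination of Gaussians with $t=1$.

Accordingly, $\ch\FF_i$ is a convex combination of Gaussians on $S\times A_i$, with $t=1$, $u=u_i\in U_i$, and $z\alpha=x_i(B+\eta)+\hat x_i$. Introduce linear coordinates $z_i',z_i''$ by
\[
x_i=z_i'+z_i'',\qquad x_iB+\hat x_i=z_i''-z_i' .
\]
In these coordinates $zw=z_i'u_i+z_i''$. By Lemma \ref{gauss}, the Hermitian form of $\mu(\ch\FF)$ is a combination, with positive weights, of the forms
\[
\Bigl|\sum_{j=0}^m\zeta_j\,u_{j+1}\cdots u_m\Bigr|^2,\qquad (u_1,\dots,u_m)\in U_1\times\dots\times U_m .
\]
Here $\zeta_0=z_1'$, $\zeta_m=z_m''$, and $\zeta_j=z_j''+z_{j+1}'$ for $0<j<m$.

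Suppose that all these sums vanish. Using two values of $u_m$, we see that $\zeta_m=0$ and that the analogous sums with $m-1$ in place of $m$ vanish. By induction, all $\zeta_j=0$. So $\mu(\ch\FF)$ is semipositive, and its kernel has quaternionic dimension $2m-(m+1)=m-1$. Now \eqref{vanish} gives the claim.

\medskip
\emph{Step 2: a flat subvariety of an Albanese fibre.} Let $M$ be the Albanese fibre through $\psi(0)$, and let $S_1$ be the component of $\psi^{-1}(M)$ through $0$. It is a subtorus of dimension at least $4m-4$, and it contains $S_0$. So $\psi$ gives an immersion $S_1/S_0\to M$, holomorphic for all induced complex structures. Its source has dimension $2l\ge2m-2$.

The normalization of the image $Z$ is covered by $S_1/S_0$. Hence it has the form $\HH^l/G$, where $G$ is a group of affine $\HH$-linear maps which contains $H_1(S_1/S_0,\Z)$ with finite index. If $l=1$, this is a hyperk\"ahler surface with infinite fundamental group, so it is a torus.

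\medskip
\emph{Step 3: tori inside $Z$.} It remains to find a trianalytic torus of dimension $2k$ for each $1\le k<l$. The space $H_1(S,\Q)$ is a left vector space over $D$, and the rational homology groups of $S_0$ and $S_1$ are $D$-subspaces. So $H_1(S_1/S_0,\Q)\cong D^l$, and the linear parts of $G$ form a finite subgroup of $GL_l(D)$.

Choose a $k$-dimensional quaternionic subspace $Y\subset\HH^l$, defined over $D$, which does not contain the image of $g-1$ for any linear part $g\ne1$. For very general $x$, the stabilizer $G_x$ of $x+Y$ in $G$ consists of translations, and $x$ maps to a smooth point of $Z$. Then the compact torus $(x+Y)/G_x$ maps to $M$ by a generically injective immersion. Its image is the required trianalytic torus.
\end{proof}

\subsection{Admissible tori}

Let $\OO\subset D$ be the Hurwitz order. We use the following classical facts.
\begin{itemize}
\item The order $\OO$ has covolume $1/2$, its left ideals are principal, and every positive integer is the norm of an element of $\OO$.
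\item Its dual lattice is the two-sided ideal $\pp=(1+\mathbf i)\OO$, which consists of the elements of even norm.
\item We have $\OO/\pp=\mathbb F_4$, and the units of $\OO$ map onto $\mathbb F_4^\times$.
\item For odd $p$, we have $\OO\otimes\Z_p\cong M_2(\Z_p)$.
\end{itemize}

The element $\beta/2\in\OO$ has trace $1$ and odd norm $\nu=(1+|B|^2)/4$. Modulo any odd number, $-1$ is a sum of three squares. So we can choose $B$ with $\nu$ divisible by any prescribed odd number.

For $d\mid\nu$, choose $q_d$ with $\OO q_d=\OO\frac\beta2+\OO d$, taking $q_1=1$. For $d\mid d'\mid\nu$, put
\[
\OO_d=q_d^{-1}\OO q_d,\qquad \RR_{d,d'}=q_d^{-1}\pp\,q_{d'},\qquad A_{d,d'}=\HH/(\OO_d+\OO_{d'}).
\]

\begin{lemma}\label{hurwitz}
Let $d\mid d'\mid\nu$ and $a=d'/d$.
\begin{itemize}
\item[(i)] The torus $A_{d,d'}$ is admissible, of volume $1/2a$.
\item[(ii)] The pair $(A_{1,d},A_{d,d'})$ is composable, and $A_{1,d}*A_{d,d'}=A_{1,d'}$.
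\item[(iii)] For every odd $b$ with $0<b<a$, there are at least two minimal classes on $A_{d,d'}$ with $|y|^2=b/a$.
\end{itemize}
\end{lemma}

\begin{proof}
At primes not dividing $\nu$, all $q_d$ are units. Let $p\mid\nu$. The polynomial $X^2-X+\nu$ has distinct roots modulo $p$. So we may identify $\OO\otimes\Z_p$ with $M_2(\Z_p)$ in such a way that $\beta/2=\mathrm{diag}(\lambda,\nu/\lambda)$, with $\lambda$ a unit. Then $q_d$ is a unit times $\mathrm{diag}(1,d)$. Hence $|q_d|^2=d$, and
\[
\OO_d\otimes\Z_p=\begin{pmatrix}\Z_p&d\Z_p\\ d^{-1}\Z_p&\Z_p\end{pmatrix},\qquad
\RR_{d,d'}\otimes\Z_p=\begin{pmatrix}\Z_p&d'\Z_p\\ d^{-1}\Z_p&a\Z_p\end{pmatrix}.
\]
From these formulas we read off three facts.
\begin{itemize}
\item The lattice $\OO_d$ has index $a$ in $\OO_d+\OO_{d'}$, and $\OO_d\subset\OO_1+\OO_{d'}$.
\item We have $\beta\in\RR_{d,d'}\subset\RR_{d,d}\cap\RR_{d',d'}$.
\item The lattice $\RR_{d,d'}$ is dual to $\OO_{d'}\OO_d$ for the pairing $\re(xx')$. Equivalently, $\re(x\sigma\bar x')$ is an integer on $\OO_d\times\OO_{d'}$ if and only if $\sigma\in\RR_{d,d'}$.
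\end{itemize}
They hold for all pairs $d\mid d'$, and they give the volume in (i) and statement (ii). They also show that $[\xi]$ is integral on $A_{d,d'}$ if and only if $\xi\in\RR_{d,d'}$. All norms in $\RR_{d,d'}$ are divisible by $2a$. Applying this to $\beta-\xi$ proves admissibility.

For (iii), let $\gamma\in\pp$ and $\sigma=q_d^{-1}\gamma q_{d'}$. Put $r=\re\sigma\in\Z$ and $\xi=r\beta-\sigma$. Then $\xi$ is imaginary and $[\xi]$ is integral. By admissibility, there is $c\in\Z$ such that $v=r+[\xi]-c\cdot\mathrm{pt}$ has $t(v)=1$. With $q=q_{d'}q_d^{-1}\in\OO$, we get
\[
y(v)=1-\sigma/a=\bar q_d(\bar q-\gamma)\bar q_{d'}^{\,-1},\qquad |y(v)|^2=|\bar q-\gamma|^2/a .
\]
The element $\bar q$ has odd norm. So any element of $\OO$ of odd norm $b$ lies in $\bar q+\pp$ after multiplication by a unit. Its negative lies in the same coset. This gives two classes, with opposite values of $y$.
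\end{proof}

To obtain all odd values of $N$, we need one more family. Put $\tau=(1+\mathbf i)/2$ and $A'_d=\HH/(\OO+\OO_d+\Z\tau)$.

\begin{lemma}\label{two}
For $d\mid\nu$, the torus $A'_d$ is admissible, with $a=2d$. The pair $(A'_1,A_{1,d})$ is composable, and $A'_1*A_{1,d}=A'_d$. The torus $A'_1$ has a minimal class with $y=0$.
\end{lemma}

\begin{proof}
Adding $\tau$ enlarges the lattice with index $2$ and changes nothing at odd primes. So $a=2d$. Since $\tau\beta\in\pp$, the pair is composable, and the formula for $A'_1*A_{1,d}$ is clear.

If $[\xi]$ is integral on $A'_d$, then $\xi\in\RR_{1,d}$ and $\tau\xi\in\pp$. The second condition means that $\xi\in2\OO$. So $\beta-\xi\in2\OO\cap\RR_{1,d}$, and its norm is divisible by $4d$. This proves admissibility.

On $A'_1$ the form $[2B]$ is integral, because $2B\in2\OO$. Take $r=2$ and $\xi=2B$, and choose $c$ so that $t=1$. Then $r\beta-\xi=2=a$, so $y=0$.
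\end{proof}

\subsection{Existence of trianalytic tori}

\begin{proof}[Proof of Theorem \ref{B}]
It suffices to find data as in Proposition \ref{tori} with $v^2=2N$, where $m=2$ for the first statement and $m=k+2$ for the second. Indeed, by Propositions \ref{moduli} and \ref{rational}, the Albanese fibre becomes $K_n(T)$ in a suitable induced complex structure. There $T$ is an abelian surface, and the K\"ahler class is ample after scaling. The tori remain trianalytic, since the metric has changed only by a constant factor.

Let $0<b_i<a_i$, for $1\le i\le m$, be odd integers. Put $d_0=1$ and $d_i=a_1\cdots a_i$, and choose $B$ with $d_m\mid\nu$. By Lemma \ref{hurwitz}, the tori $A_i=A_{d_{i-1},d_i}$ satisfy the first two hypotheses of Proposition \ref{tori}. They carry minimal classes with $|y_i|^2=b_i/a_i$. There are at least two choices for each class, so we can satisfy the third hypothesis too. By \eqref{square},
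\begin{equation}\label{numerics}
v^2=a_1\cdots a_m-b_1\cdots b_m .
\end{equation}

If $N\ge4$ is even, take $m=2$, $(a_1,b_1)=(3,1)$ and $(a_2,b_2)=(N-1,N-3)$. Then $v^2=2N$.

If $N\ge3$ is odd, choose $B$ with $N\mid\nu$ and use Lemma \ref{two}. Take $A_1=A'_1$ with $y_1=0$, and $A_2=A_{1,N}$ with $|y_2|^2=1/N$. Then $y_2\ne\bar y_1$. The class $v$ on $A'_N$ has $y(v)=0$, so $v^2=2N$ by \eqref{square}. This proves the first statement.

For the second, put $Q=3^{k+1}$ and $m=k+2$, and take $(a_i,b_i)=(3,1)$ for $i<m$. Let $a_m$ be the least odd integer with $Qa_m>2N$, and put $b_m=Qa_m-2N$. Then $b_m$ is odd and $0<b_m<2Q$. Since $N\ge Q^2$, we have $a_m>2Q>b_m$. Now \eqref{numerics} gives $v^2=2N$.
\end{proof}

\begin{remark}
Two questions remain open. First, we have not excluded tori which are trianalytic for two or three independent K\"ahler classes when $L$ is not split. The proof of Theorem \ref{split} needs the splitting in order to reach $K_n(T')$ with $T'$ non-projective. Second, Theorem \ref{B} shows that the largest dimension of a trianalytic torus grows at least logarithmically in $n$. We do not know its true rate of growth.
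\end{remark}

\end{document}
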